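\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\de}{{\rm d}}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\textbf{On the Gau{\ss} law with torsion and its sharp bounds}}

\vspace{1cm}
{\large\textbf{Abstract}}
\end{center}
We derive the exact Gau{\ss} law for static, spherical stars in Einstein-Cartan's theory. If the radial spin density is a non-zero multiple of the mass density and $\Lambda\ge0$, then the weak Gau{\ss} law of general relativity fails for every star. This failure is limited: for $\Lambda=0$ and densities that do not increase outwards, the ratio of exterior to interior mass takes precisely the values between 0 and 3. The ratio 5 reported by Sch\"ucker and ZouZou comes from a surface layer of matter.

\bigskip
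\noindent PACS: 04.20.-q, 04.50.Kd\\
Key-Words: Einstein-Cartan theory, Gau{\ss} law, exact solutions

\section{Introduction}

In electrostatics the flux through a distant sphere measures the enclosed charge. General relativity keeps a weak version of this law: the mass $M_e$ read off outside a static, spherical star equals the integral $M_i$ of its density $\rho$. Sch\"ucker and ZouZou \cite{sz} tested this law in Einstein-Cartan's theory \cite{car,hehl}. For a star of constant density with radial spin density $w\rho$ they integrated one field equation numerically, found $M_e/M_i=5$ for suitable $w$, and proposed torsion as a substitute for dark matter.

We replace this example by exact statements on arbitrary density profiles. From a Gau{\ss} law that includes torsion (Result 1) we show, for a cosmological constant $\Lambda\ge0$, that $M_e-M_i$ is never zero if $w\ne0$, and has the sign of $w$ (Result 2). We give sharp bounds on the mass ratio and on the surface gravity (Results 3 and 4), and show that in weak fields no radial spin profile can change the mass appreciably (Result 5). We then solve all field equations, in one case in closed form, and find the full range of $M_e/M_i$ (Result 6). The qualitative claim of \cite{sz} holds in great generality, but the numbers given there must be corrected.

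Other work on stars with torsion mostly concerns Weyssenhoff fluids. In the static, spherical case their spin lowers the effective density by a quadratic term \cite{hehl,pra}, and exact solutions, Buchdahl limits and neutron star models are known \cite{bbhl,lc,jm}. For slowly rotating fluids a spin-orbit contribution to the exterior mass was recently obtained in the linearized theory \cite{bcg}. The spin density considered in \cite{sz} and here is of a different type: it is a polar vector and enters the mass already at first order. We know of no earlier general sign or bound for its effect.

\section{The weak Gau{\ss} law of general relativity}

We recall the three steps of \cite{sz}, in variables that will survive the addition of torsion. The speed of light is set to one.

{\bf The first step} uses the symmetries to write the metric as
\begin{equation}
\de\tau^2=B(r)\,\de t^2-A(r)\,\de r^2-r^2\de\theta^2-r^2\sin^2\theta\,\de\varphi^2 .
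\end{equation}

{\bf The second step} gives the Kottler solution outside the star,
\begin{equation}
B=\frac1A=1-\frac{2GM_e}{r}-\frac{\Lambda r^2}{3},\qquad r>R, \label{kottler}
\end{equation}
and thereby defines the exterior mass $M_e$.

{\bf The third step} compares it with the interior mass $M_i:=\int_0^R\rho\,4\pi r^2\de r$. We absorb the cosmological constant by setting
\begin{equation}
\hat\rho:=\rho+\frac{\Lambda}{8\pi G},\qquad M_\Lambda:=\frac{\Lambda R^3}{6G},\qquad
\mu_0(r):=\int_0^r\hat\rho\,4\pi\tilde r^2\de\tilde r ,
\end{equation}
so that $\mu_0(R)=M_i+M_\Lambda$. With $u=1/\sqrt A$ the Misner-Sharp mass \cite{ms} is
\begin{equation}
\mu(r):=\frac{r\,(1-u^2)}{2G}, \label{mu}
\end{equation}
and $\mu(R)=M_e+M_\Lambda$. The $tt$ component of Einstein's equation says $\mu'=\mu_0'$. Both functions vanish at the centre, whence $M_e=M_i$.

\section{The field equations in Einstein-Cartan's theory}

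\subsection{First step: invariant connection}

We work in the class that contains the example of \cite{sz}: all fields are invariant under time translations, rotations, space inversion and time reversal. In the orthonormal frame $e={\rm diag}(\sqrt B,\sqrt A,r,r\sin\theta)$ an invariant metric connection then has two free functions $u(r)$ and $g(r)$:
\begin{equation}
{\omega^t}_r=g\sqrt B\,\de t,\quad {\omega^r}_\theta=-u\,\de\theta,\quad
{\omega^r}_\varphi=-u\sin\theta\,\de\varphi,\quad {\omega^\theta}_\varphi=-\cos\theta\,\de\varphi .
\end{equation}
In the notation of \cite{sz}, $u=rC_r/\sqrt A$ and $g=D_t\sqrt A/B$. From now on $\mu$ is defined by (\ref{mu}) with this $u$.

\subsection{Einstein's equation}

The independent curvature components are
\[
{R^t}_{rtr}=-(g\sqrt B)',\quad {R^t}_{\theta t\theta}=-ug\sqrt B,\quad
{R^r}_{\theta r\theta}=-u',\quad {R^\theta}_{\varphi\theta\varphi}=(1-u^2)\sin\theta .
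\]
With radial and azimuthal pressures $p_r$ and $p_{\rm a}$, Einstein's equation (equations (39--41) of \cite{sz}) becomes
\begin{align}
\frac{1-u^2}{r^2}-\frac{2u'}{r\sqrt A}-\Lambda&=8\pi G\,\rho, \label{tt}\\
\frac{1-u^2}{r^2}-\frac{2ug}{r}-\Lambda&=-8\pi G\,p_r, \label{rr}\\
\frac{(g\sqrt B)'}{\sqrt{AB}}+\frac{u'}{r\sqrt A}+\frac{ug}{r}+\Lambda&=8\pi G\,p_{\rm a}. \label{aa}
\end{align}

\subsection{Cartan's equation}

The torsion has two independent components, $\sigma:=T_{\theta r\theta}$ and $\zeta:=T_{ttr}$, given by
\begin{equation}
u=\frac1{\sqrt A}+r\sigma,\qquad g=\frac{B'}{2B\sqrt A}+\zeta . \label{torsion}
\end{equation}
Cartan's equation (equations (50--52) of \cite{sz}) expresses them through the vector part $s_r$ and the mixed part $m_{trt}$ of the spin tensor:
\begin{equation}
\sigma=4\pi G\,(s_r+m_{trt}),\qquad \zeta=4\pi G\,(s_r-2m_{trt}).
\end{equation}
We call $s_r+m_{trt}$ the radial spin density. By the {\it linear equation of state} we mean
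\begin{equation}
\sigma=4\pi G\,w\rho,\qquad w\ \text{constant}. \label{eos}
\end{equation}
The model of \cite{sz} is the special case with $\rho$ constant and $\zeta=0$. Our bounds hold for any $\zeta$.

\subsection{Second step: vacuum solution and matching}\label{match}

Torsion vanishes in vacuum, so the exterior solution is still (\ref{kottler}). By a {\it star} we mean a solution of (\ref{tt}--\ref{torsion}) with the following properties.
\begin{itemize}
\item The sources $\rho,p_r,p_{\rm a},\sigma,\zeta$ are piecewise continuous with finite one-sided limits and vanish for $r>R$. We have $\rho\ge0$ and $M_i>0$.
\item On $[0,R]$ the function $A$ is piecewise continuous and lies between two positive constants, with $A(0)=1$. The function $B$ is continuous and positive.
\item The surface lies in the static region of (\ref{kottler}), so that
\[ U:=\left(1-2GM_e/R-\Lambda R^2/3\right)^{1/2}>0 .\]
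\end{itemize}
As in \cite{sz}, $r$ is thus a good coordinate throughout the star, and the radial spin density need not vanish at the centre.

Write (\ref{tt}) and (\ref{aa}) in terms of the proper distance $\de\ell=\sqrt A\,\de r$. Since the sources are bounded, $u$ and $g$ must be continuous for $r>0$, and then the curvature contains no delta function. In particular,
\begin{equation}
u(0)=1,\qquad u(R)=U,\qquad \mu(R)=M_e+M_\Lambda .
\end{equation}
Where $\sigma$ jumps, $A$ must therefore jump too. This is harmless, since the metric is continuous in the coordinate $\ell$. For the general theory of junctions with torsion see \cite{akp,lc,ac}. Smooth profiles need no junction condition, and the bounds below include them.

\section{Third step: an arbitrary star with torsion}

\subsection{The exact Gau{\ss} law}

Equation (\ref{tt}) can be written as
\begin{equation}
r^2u'=G\sqrt A\,\big(\mu-4\pi\hat\rho\,r^3\big). \label{uprime}
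\end{equation}
Differentiating (\ref{mu}) and using (\ref{torsion}) we get
\[
2G\mu'=1-u^2-2ru\,u'=\Big[1-u^2-\frac{2ru'}{\sqrt A}\Big]-2r^2\sigma u' .
\]
By (\ref{tt}) the bracket equals $2G\mu_0'$. Hence
\begin{equation}
\mu'-\mu_0'=-\frac{r^2\sigma u'}{G}=\sigma\sqrt A\,\big(4\pi\hat\rho\,r^3-\mu\big). \label{gauss}
\end{equation}
With $k:=u\sqrt A=1+r\sigma\sqrt A$ this is the linear equation $\mu'+\sigma\sqrt A\,\mu=k\mu_0'$. Its initial condition $\mu(0)=0$ gives
\begin{equation}
\mu(r)=\int_0^r k(\tilde r)\,\exp\Big[-\int_{\tilde r}^r\sigma\,\de\ell\Big]\,\de\mu_0(\tilde r). \label{mur}
\end{equation}
Thus $\mu=O(r^3)$ and $u'=O(r)$ at the centre, and all integrals below converge there.

\result{1}{For every star, every spin profile and every $\Lambda$,
\begin{align}
M_e-M_i&=-\frac1G\int_0^Rr^2\sigma\,u'\,\de r, \label{law1}\\
M_e+M_\Lambda&=\int_0^R u\sqrt A\;\exp\Big[-\int_r^R\sigma\,\de\ell\Big]\,\hat\rho\,4\pi r^2\de r . \label{law2}
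\end{align}}

In the rest of this section we suppose $\Lambda\ge0$. Then (\ref{tt}) gives $u'<0$ wherever $u>1$, and therefore
\begin{equation}
u\le1. \label{ule1}
\end{equation}

\subsection{Every star violates the weak Gau{\ss} law}

Assume (\ref{eos}) with $w\ne0$ and abbreviate
\begin{equation}
P:=8\pi G\rho\,r^2\ge0,\qquad h:=1-u^2-\Lambda r^2 .
\end{equation}
Equations (\ref{tt}) and (\ref{law1}) read
\begin{equation}
u'=\frac{\sqrt A}{2r}\,(h-P),\qquad \frac{2G\,(M_e-M_i)}{w}=-\int_0^RP\,u'\,\de r . \label{Pu}
\end{equation}
The last integrand changes sign in a typical star. Nevertheless its integral has a fixed sign.

For $\Lambda=0$ this is quickly seen. We extend the integral to infinity and insert $P=1-u^2-2ru'/\sqrt A$. The term $(1-u^2)u'$ integrates to zero because $u(0)=u(\infty)=1$. What remains is the sum rule
\begin{equation}
M_e-M_i=\frac wG\int_0^\infty r\Big(\frac{\de u}{\de\ell}\Big)^2\de\ell,\qquad\Lambda=0 . \label{sum}
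\end{equation}

For $\Lambda\ge0$ we write $x_+:=\max(x,0)$ and introduce the $C^1$ function
\[
\Phi(u,r):=\int_u^1\big(1-\tilde u^2-\Lambda r^2\big)_+\,\de\tilde u .
\]
It satisfies $\partial_u\Phi=-h_+$, $\partial_r\Phi\le0$ and $\Phi(1,0)=0$. Splitting $P=h_++(P-h_+)$ we obtain
\begin{equation}
-Pu'=\frac{\de}{\de r}\Phi\big(u(r),r\big)-\partial_r\Phi+\frac{\sqrt A}{2r}\,(P-h_+)(P-h). \label{split}
\end{equation}
The product $(P-h_+)(P-h)$ is at least $(P-h_+)^2$: the two are equal if $h\ge0$, and $P(P-h)\ge P^2$ if $h<0$.

Suppose that $P=h_+$ almost everywhere. On any interval where $h>0$ we would have $u'=0$, hence $h'=-2\Lambda r\le0$. As $h(0)=0$, this forces $h\le0$ everywhere. Then $P=0$, contradicting $M_i>0$. So the last term of (\ref{split}) has a positive integral, and
\[
-\int_0^RP\,u'\,\de r>\Phi(U,R)\ge\int_U^1\big(1-\tilde u^2-\Lambda R^2\big)_+\,\tilde u\,\de\tilde u=\tfrac14\,h_+(R)^2 .
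\]
Finally $h(R)=2G(M_e-2M_\Lambda)/R$.

\result{2}{Let $\Lambda\ge0$. Every star with the linear equation of state and $w\ne0$ satisfies
\begin{equation}
\frac{M_e-M_i}{w}>\frac{G}{2R^2}\,\big(M_e-2M_\Lambda\big)_+^2\ge0 . \label{lower}
\end{equation}
In particular $M_e>M_i$ if $w>0$, and $M_e<M_i$ if $w<0$.}

The hypothesis on $\Lambda$ is needed. For any $\Lambda<0$ the uniform star with $\hat\rho=0$ and $\sigma R<1$ solves (\ref{tt}) with $u\equiv1$, and has $M_e=M_i$.

\subsection{The factor three}

Suppose now that $\rho$ does not increase outwards and that $\sigma\ge0$, without any equation of state. Monotonicity gives $4\pi\hat\rho\,r^3\le3\mu_0$. By (\ref{gauss}) the function $\Delta:=\mu-3\mu_0$ obeys
\[
\Delta'=-2\mu_0'+\sigma\sqrt A\,\big(4\pi\hat\rho\,r^3-\mu\big)\le-2\mu_0'-\sigma\sqrt A\,\Delta .
\]
We multiply by $\exp\int_0^r\sigma\,\de\ell$ and integrate from $\Delta(0)=0$ to get $\Delta(R)<0$. The linear equation of state with $w<0$ is covered by Result 2.

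\result{3}{Let $\Lambda\ge0$ and let $\rho$ be non-increasing. If $\sigma\ge0$, or if the linear equation of state holds with any real $w$, then
\begin{equation}
M_e<3M_i+2M_\Lambda . \label{three}
\end{equation}}

\subsection{A maximal surface gravity}

Assume (\ref{eos}) with $w>0$, so that $r\sigma=wP/(2r)$. By (\ref{torsion}) and (\ref{Pu}),
\begin{equation}
y:=u-\frac{wh}{2r}=\frac{1-wu'}{\sqrt A}. \label{y}
\end{equation}
The first expression shows that $y$ is continuous, with $y(0)=1$. Suppose that $y$ has a first zero in $(0,R]$, and take limits from the left at this point. There $u'=1/w>0$. By (\ref{Pu}) this implies $h>0$, and then $u=wh/(2r)>0$. Consequently
\[
y'=u'+\frac{w\,uu'}{r}+w\Lambda+\frac{wh}{2r^2}>0,
\]
which is impossible at a first zero. Hence $y>0$ on $[0,R]$, and we evaluate this at the surface.

\result{4}{Let $\Lambda\ge0$. For every star with the linear equation of state and $w>0$, the proper acceleration of an observer at rest just above the surface is less than $1/w$:
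\begin{equation}
\frac1U\Big(\frac{GM_e}{R^2}-\frac{\Lambda R}{3}\Big)<\frac1w . \label{acc}
\end{equation}}

\subsection{Weak fields}

We now drop both the equation of state and the monotonicity of $\rho$. If $\sigma\ge0$, the exponential in (\ref{law2}) is at most one, and $0<u\le1$. Thus $M_e+M_\Lambda\le(M_i+M_\Lambda)\sup_{[0,R]}\sqrt A$.

Next let $\sigma$ be arbitrary, and suppose that on $[0,R]$
\begin{equation}
|A-1|\le\epsilon,\qquad 8\pi G\hat\rho\,r^2\le\epsilon,\qquad\text{with }\ 0<\epsilon<1. \label{weak}
\end{equation}
By (\ref{tt}), $u'>0$ wherever $u^2<1-\epsilon$. Together with (\ref{ule1}) this gives $\sqrt{1-\epsilon}\le u\le1$, and so $|k-1|\le\epsilon$. Since $\sigma\,\de\ell=(k-1)\,\de r/r$, the weight that multiplies $\de\mu_0$ in (\ref{law2}) lies between
\[
(1-\epsilon)\,(r/R)^\epsilon\qquad\text{and}\qquad(1+\epsilon)\,(R/r)^\epsilon .
\]
Define the compactness $\eta:=2G(M_i+M_\Lambda)/R$ and the mass fraction $\xi:=\mu_0(r)/\mu_0(R)$. From (\ref{weak}) we have $2G\mu_0(r)\le\epsilon r$, that is $r/R\ge\xi\eta/\epsilon$. We insert this into both bounds on the weight and integrate over $0\le\xi\le1$.

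\result{5}{Let $\Lambda\ge0$. Every star with $\sigma\ge0$ satisfies
\begin{equation}
\frac{M_e+M_\Lambda}{M_i+M_\Lambda}\le\sup_{[0,R]}\sqrt A . \label{supA}
\end{equation}
Every star obeying (\ref{weak}) satisfies, whatever its spin profile,
\begin{equation}
\left|\,\ln\frac{M_e+M_\Lambda}{M_i+M_\Lambda}\,\right|\le\ln\frac{1+\epsilon}{1-\epsilon}+\epsilon\,\ln\frac\epsilon\eta . \label{log}
\end{equation}}

For example, with $\epsilon=10^{-3}$ and $\eta\ge10^{-8}$ the two masses in (\ref{log}) agree within 1.4\,\%. For $\Lambda=0$ and $\sigma\ge0$, a ratio $M_e/M_i=5$ requires $\sup A\ge25$.

\section{Exact solutions}

To see that our bounds are sharp we need solutions of all field equations. In this section $\Lambda=0$, and the linear equation of state holds.

\subsection{The pressures}\label{press}

Consider a solution of (\ref{tt}) and of the first equation (\ref{torsion}) with $u>0$, and choose any $\zeta$. We complete it with vanishing radial pressure, as Florides did without torsion \cite{flo}. Equation (\ref{rr}) gives
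\[ g=\frac{1-u^2}{2ru},\]
which is continuous. The second equation (\ref{torsion}) then yields $B>0$ by a quadrature, with $B(R)=U^2$. Denoting $\de/\de\ell$ by a dot, we have
\[
\dot g=-\frac{\dot u}{r}-\frac{g\dot u}{u}-\frac{g\,(u-r\sigma)}{r},\qquad
\dot u=ug-4\pi G\rho\,r,\qquad \frac{\dot B}{2B}=g-\zeta .
\]
Equation (\ref{aa}) therefore reduces to
\begin{equation}
p_{\rm a}=\rho\,\frac{1-u^2}{4u^2}+\frac{g\,(\sigma-\zeta)}{8\pi G}.
\end{equation}
If $u^2\ge1/3$, the first term lies between $0$ and $\rho/2$. The second term vanishes for $\zeta=\sigma$. For the choice $\zeta=0$ of \cite{sz} it equals $wg\rho/2$. If $w>0$ this also lies between $0$ and $\rho/2$, because $y=u(1-wg)$ is positive. In both cases the dominant energy condition holds, with $0\le p_{\rm a}\le\rho$.

\subsection{A perfect fluid star in closed form}

It is well known that rescaling the frame at fixed spin connection produces vector torsion \cite{obu,frm}. We observe that in this description the equation of state (\ref{eos}) becomes a linear equation for the scale factor.

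Start from a star of general relativity, marked by tildes, with $u>0$. Keep $u$ and set
\begin{gather*}
r=\Omega\,\tilde r,\qquad \de\ell=\Omega\,\de\tilde\ell,\qquad B=\Omega^2\tilde B,\qquad g=\tilde g/\Omega,\\
(\rho,p_r,p_{\rm a})=(\tilde\rho,\tilde p_r,\tilde p_{\rm a})/\Omega^2 .
\end{gather*}
Every term of (\ref{tt}--\ref{aa}) is divided by $\Omega^2$, so these equations still hold. From (\ref{torsion}) we get $\sigma=\zeta=-\Omega^{-2}\,\de\Omega/\de\tilde\ell$. Thus (\ref{eos}) is solved by
\begin{equation}
\Omega(\tilde r)=1+4\pi Gw\int_{\tilde r}^{R}\tilde\rho\,\de\tilde\ell . \label{Omega}
\end{equation}
The radius and the exterior mass are unchanged. We obtain a star whenever $\Omega$ and $\de r/\de\tilde r$ are positive, in particular for all small $|w|$.

Applied to the interior Schwarzschild solution, with $0\le\chi\le\chi_0$, $R=a\sin\chi_0$ and $U=\cos\chi_0$, this gives
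\begin{gather}
\de\tau^2=\Omega^2\Big[\tfrac14(3U-\cos\chi)^2\de t^2-a^2\de\chi^2-a^2\sin^2\!\chi\,\big(\de\theta^2+\sin^2\!\theta\,\de\varphi^2\big)\Big],\nonumber\\
\Omega=1+\frac{3w}{2a}(\chi_0-\chi),\qquad \rho=\frac{3}{8\pi Ga^2\Omega^2},\qquad
p_r=p_{\rm a}=\rho\,\frac{\cos\chi-U}{3U-\cos\chi}. \label{closed}
\end{gather}
For $1/2\le U<1$ and $-1/\chi_0<3w/(2a)<\cot\chi_0$ this is a perfect fluid star whose pressure lies between $0$ and $\rho$. Its masses are $2GM_e=a\sin^3\chi_0$ and
\[
2GM_i=3a\int_0^{\chi_0}\sin^2\!\chi\;\de(\Omega\sin\chi)=a\sin^3\chi_0-3w\int_0^{\chi_0}\sin^3\!\chi\,\de\chi ,
\]
so that
\begin{equation}
M_e-M_i=\frac{w}{2G}\,(1-U)^2(2+U).
\end{equation}
The sum rule (\ref{sum}) gives the same value.

The construction also shows that the constant $1/2$ in (\ref{lower}) cannot be increased. The integral in (\ref{sum}) is invariant under the rescaling. Writing $u^2=1-2G\phi(\tilde r)$ for the original star, we have
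\[
\frac{M_e-M_i}{w}=G\int_0^\infty\tilde r\,\Big(\frac{\de\phi}{\de\tilde r}\Big)^2\frac{\de\tilde r}{u}.
\]
Choose $\phi$ continuous, equal to $M_e/\tilde r$ outside, proportional to $\tilde r^\alpha$ with $\alpha>0$ on $[r_0,R]$, and proportional to $\tilde r^2$ on $[0,r_0]$. The corresponding density is positive and bounded, and subsection \ref{press} supplies the pressures. Since $u\ge U$, the right-hand side is at most
\[
\frac{GM_e^2}{2R^2}\,\frac{1+\alpha+2\,(r_0/R)^{2\alpha}}{U},
\]
and the second factor can be made arbitrarily close to one.

\subsection{Dilute stars and the range of the mass ratio}

Fix $R$ and a profile $\sigma(r)$ of one sign with $\sup r\sigma<1$. Put $\rho=\sigma/(4\pi Gw)$, where $w$ has the sign of $\sigma$ and $|w|$ is large. In terms of $z:=Gw\mu/r^3$, equation (\ref{gauss}) becomes
\begin{equation}
z(r)=\frac1{r^3}\int_0^r\Big[\sigma\tilde r^2+\frac{\tilde r^3\sigma\,(\sigma-z)}{u-\tilde r\sigma}\Big]\de\tilde r,\qquad
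u=\sqrt{1-\frac{2r^2z}{w}} . \label{volt}
\end{equation}
Conversely, a solution of (\ref{volt}) with $u>\max(0,r\sigma)$ solves (\ref{tt}) with $A=(u-r\sigma)^{-2}$.

Equation (\ref{volt}) is of Volterra type, with the bounded kernel $(\tilde r/r)^3$. Its nonlinearity is smooth in $z$, $\sigma$ and $1/w$ as long as $u>\max(0,r\sigma)$. At $1/w=0$ it is linear and has a bounded solution on all of $[0,R]$. By Picard iteration and Gronwall's inequality it has a solution for all large $|w|$, depending continuously on $1/w$ and on the amplitude of $\sigma$. As $|w|\to\infty$ we have, uniformly, $u\to1$ and $\sqrt A\to1/(1-r\sigma)$. Subsection \ref{press} completes these solutions.

{\bf For a uniform star} set $x:=\sigma R<1$. By (\ref{law2}) the ratio $M_e/M_i$ tends to
\begin{equation}
f(x)=\frac{3(1-x)}{x^3}\int_0^x\frac{\tilde x^2\,\de\tilde x}{(1-\tilde x)^2}
=\frac{3}{x^3}\Big[2x-x^2+2(1-x)\ln(1-x)\Big].
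\end{equation}
We have $f(x)=1+x/2+O(x^2)$, while $f\to3$ as $x\to1$ and $f\to0$ as $x\to-\infty$. By the intermediate value theorem, applied in $x$ at fixed large $|w|$, every ratio in $(0,1)$ or $(1,3)$ is attained exactly. The ratio 1 is attained for $w=0$. Moreover $wGM_e/(R^2U)$ tends to $xf(x)/3$, which approaches 1 as $x\to1$. So (\ref{acc}) is sharp.

{\bf For a hollow star} take $r\sigma=1-1/K$ on $[r_1,R]$ with $K>1$, and $\sigma=0$ for $r<r_1$. In the limit, $\sqrt A=K$ on the shell and the weight in (\ref{law2}) is $K(r/R)^{K-1}$. The limiting ratio lies between $K(r_1/R)^{K-1}$ and $K$. Taking $r_1$ close to $R$, we see that (\ref{supA}) is sharp, and the same continuity argument gives every ratio larger than one.

It remains to exclude $M_e\le0$. By (\ref{tt}), the non-negative function $1-u$ obeys
\[
(1-u)'+\frac{\sqrt A\,(1+u)}{2r}\,(1-u)=4\pi G\rho\,r\sqrt A .
\]
This is a linear equation with a non-negative, non-zero source. Hence $0<U<1$, and $M_e>0$.

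\result{6}{Let $\Lambda=0$ and consider the stars with a linear equation of state, $w$ being any real number. The set of values of $M_e/M_i$ is exactly $(0,\infty)$. For non-increasing densities it is exactly $(0,3)$. Each value is attained by a solution of all field equations that obeys the dominant energy condition. The constants in (\ref{lower}), (\ref{three}), (\ref{acc}) and (\ref{supA}) are optimal.}

\section{The sun and the cluster}

Result 3 contradicts the ratio 5 found in \cite{sz} for uniform stars. The reason lies at the surface. If we eliminate $u$ from (\ref{tt}) we get
\begin{equation}
\frac{A'}{rA^2}+\frac1{r^2}-\frac1{r^2A}-\frac{4\sigma}{r\sqrt A}-\sigma^2-\frac{2\sigma'}{\sqrt A}-\Lambda=8\pi G\rho .
\end{equation}
Equation (55) of \cite{sz} is this equation with $\sigma'=0$, which is correct for $r<R$. The exterior mass is then obtained there by taking $A$ continuous at $r=R$, where $\sigma$ drops to zero. With this matching, the term containing $\sigma'$ leaves a delta function in $\rho$. It describes a layer of mass
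\begin{equation}
M_{\rm layer}=\frac{R^2\sigma}{G\sqrt{A(R)}}=\frac{3w}{R\sqrt{A(R)}}\,M_i ,
\end{equation}
which was not counted in $M_i$.

Without the layer the mass excess is small. Both examples of \cite{sz} have $x=\sigma R=3GM_iw/R^2\ll1$ and $\epsilon_0:=8\pi G\hat\rho R^2\ll1$. As in the derivation of Result 5, $\sqrt{1-\epsilon_0}\le u\le1$. Hence $\sqrt A=1+O(x+\epsilon_0)$ and $k=1+O(x)$, and (\ref{mur}) gives $\mu=\frac43\pi\hat\rho\,r^3\,[1+O(x)]$. Integrating (\ref{gauss}) we find
\begin{equation}
M_e-M_i=\frac x2\,(M_i+M_\Lambda)\,\big[1+O(x+\epsilon_0)\big].
\end{equation}
Rounding off the edge of the star over a small width does not restore the ratio 5, because the right-hand side of (\ref{gauss}) stays bounded. With the parameters of \cite{sz}, including $\Lambda=1.5\cdot10^{-52}\,{\rm m}^{-2}$, our formulas give:

\begin{center}
\begin{tabular}{l|cc}
 & sun & cluster\\ \hline
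$M_i$ & $M_\odot$ & $10^{15}M_\odot$\\
$R$ & $7\cdot10^8$ m & $3\cdot10^{23}$ m\\
$w$ & 3.1 s & $1.33\cdot10^{15}$ s\\
$x$ & $8.4\cdot10^{-6}$ & $2.0\cdot10^{-5}$\\
$M_\Lambda/M_i$ & negligible & 0.46\\ \hline
$M_{\rm layer}/M_i$ if $A$ is taken continuous & 4.0 & 4.0\\
$M_e/M_i-1$ without the layer & $4.2\cdot10^{-6}$ & $1.4\cdot10^{-5}$\\
bound (\ref{three}) on $M_e/M_i$ for any $w$ & 3.0 & 3.9
\end{tabular}
\end{center}

In both cases the layer accounts for the reported excess. Furthermore, by Result 4 the surface gravity of the sun requires $w<1.1\cdot10^6$ s. The value used for the cluster therefore cannot be a universal property of matter.

\section{Conclusion}

For $\Lambda\ge0$ and a linear equation of state with $w\ne0$, the failure of the weak Gau{\ss} law is a property of every star. It does not, however, supply the missing mass. For $\Lambda=0$, a body whose density does not increase outwards cannot triple its mass in this way. For any radial spin profile, a sizeable change of the exterior mass requires a departure from the weak field regime (\ref{weak}).

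These conclusions concern static, spherical sources that are invariant under space inversion and time reversal. They say nothing about the time-like spin density used in cosmology \cite{ts}. As in \cite{sz}, the sources are phenomenological, and we have not studied their stability.

One possibility remains open within our class. The component $\zeta$ does not appear in the Gau{\ss} law, but it does enter the velocity of circular geodesics inside matter,
\[
v^2=\frac{rB'}{2B}=r\sqrt A\,(g-\zeta).
\]
In weak fields with negligible pressure, it is this component that an explanation of rotation curves by radial spin would have to use.

\end{document}
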